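\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\Lo}{\stackrel{\bL}{\otimes}}

\title{The canonical categorical resolution without duality}
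\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separated scheme of finite type over a perfect field. By
a theorem of Lunts, $D^b(\coh X)$ has a classical generator with
smooth DG algebra of endomorphisms, and this gives a canonical
categorical resolution of $D(X)$. We prove the theorem by one
d\'evissage on $X$, applied to the functors $\bR\cHom(M,-)$. The proof
needs no dualizing complex, no K\"unneth formula for Ext and no
generator of $D^b(\coh(X\times X))$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Smoothness of a DG algebra $A$ means that its diagonal bimodule lies
in $\Perf(A^{\op}\otimes_kA)$. Let $X$ be a separated scheme of finite
type over a perfect field $k$. The main theorem of [Lu] (Theorem 6.3
there) says that $D^b(\coh X)$ has a classical generator $E$, that
$A=\bR\Hom(E,E)$ is smooth, and that $\bR\Hom(E,-):D(X)\to D(A)$ is a
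categorical resolution which, up to equivalence, is independent of
$E$. We give a new proof of all these assertions (Theorem 4.1).

The earlier proofs known to us follow the plan of [Lu]. One constructs
$E$ and, using a dualizing complex $D_X$, its dual $D(E)$. One shows
that $D(E)\boxtimes E$ generates $D^b(\coh(X\times X))$. A K\"unneth
formula identifies the endomorphisms of this generator with
$A^{\op}\otimes_kA$. Finally, biduality identifies $\Delta_*D_X$ with
the diagonal bimodule. The two identifications have to be made on the
DG level, which is delicate.

We do not represent the diagonal bimodule by a complex on $X\times X$.
We regard it as the identity functor, and the identity functor as the
member $M=\cO_X$ of the family
$$H_M=\bR\cHom(M,-),\qquad M\in D^b(\coh X).$$
Call a functor {\it finite} if it is obtained from functors of the
form $\bR\Hom(M,-)\otimes_kN$, with $M,N\in D^b(\coh X)$, by shifts,
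cones and direct summands. We prove that {\it every} $H_M$ is finite
(Proposition 3.3). This stronger statement is easier, because it is
exact in $M$. So we may take $M=\cO_Z$ with $Z$ integral and neglect
sheaves with smaller support, and then it suffices that $Z$ is
generically smooth. The existence of $E$ and the smoothness of $A$
both follow formally from the finiteness of the identity functor.

The induction step is easy to see when $Z=\Spec R$. By generic
smoothness the bimodule $R$ is built from $R\otimes_kR$ and $R/f$ for
some $f\neq0$. The derived tensor product with the first bimodule is
$\bR\Hom(R,-)\otimes_kR$. The derived tensor product with the second
is $H_{R/f}[1]$, which is finite by induction. For general $Z$ the
role of $R/f$ is played by a perfect complex (Lemma 2.4). To find it
we use the Thomason--Neeman localization theorem. This is our only
substantial external input, and it already underlies the existence of
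a compact generator of $D(X)$, which is needed to state the result.

Let us indicate the related work. Lunts and Schn\"urer [LuSch] point
out that the proof of the key Proposition 6.17 of [Lu] is incomplete.
They carry out the plan above with new \v{C}ech enhancements, assuming
that $X$ has the resolution property; we do not need this assumption.
Preygel ([Pr], Appendix B) follows the plan in the language of
$\infty$-categories; see also [Ga], Proposition 4.6.2. Elagin, Lunts
and Schn\"urer turn it into a criterion for smoothness in terms of a
dualizing bimodule ([ELS], Theorem 2.15). Recently Lank and Peng
[LaPe] reproved the generation statement for products of varieties by
means of alterations.

The idea of combining generic perfectness of the diagonal with
noetherian induction is due to Rouquier ([Rou], Section 7.4), who used
it to generate {\it objects} of $D^b(\coh X)$. Iyengar and Takahashi
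[IyTa] use the Noether different in a similar way. Lemma 2.4 is a
variant of this idea. What we add is the induction over the
{\it functors} $H_M$, which yields smoothness directly.

\section{Compact objects, perfect complexes, resolutions}

Here we fix notation and collect the general facts that we use. All
categories and functors are linear over a field $k$. All schemes are
separated and of finite type over $k$. The symbol $\otimes$ without a
subscript is the tensor product over the structure sheaf. DG modules
are right modules unless we say otherwise.

\subsection{Compact objects}
For a set $S$ of objects of a triangulated category let $\thick(S)$ be
the smallest strictly full triangulated subcategory which contains $S$
and is closed under direct summands. An object $E$ is a {\it classical
generator} if $\thick(E)$ is the whole category. We define $\Loc(S)$
in the same way, with arbitrary direct sums in place of summands.

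\begin{theo}[{[Ne1], Lemmas 2.2, 2.3; [Ne2], Theorem 2.1}]
Let $S$ be a set of compact objects in a compactly generated
triangulated category $T$.

a) Any morphism from a compact object to an object of $\Loc(S)$
factors through an object of $\thick(S)$. In particular a compact
object of $T$ which lies in $\Loc(S)$ lies in $\thick(S)$.

b) If no nonzero object is right orthogonal to all shifts of objects
of $S$, then $\Loc(S)=T$.
\end{theo}

\subsection{Perfect complexes}
For a scheme $Y$ put $D(Y)=D(\Qcoh Y)$. As usual we identify it with
the derived category of complexes of $\cO_Y$-modules with
quasi-coherent cohomology, and regard $\Perf(Y)\subset D^b(\coh Y)$ as
full subcategories. For $P\in\Perf(Y)$ put
$P^\vee=\bR\cHom(P,\cO_Y)$.

\begin{theo}
Let $Y$ be a scheme and $V\subset Y$ an open subset.

a) The category $D(Y)$ is compactly generated and its compact objects
are the perfect complexes.

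b) If $S$ is the set of perfect complexes which are acyclic on $V$,
then $\Loc(S)$ consists of all complexes which are acyclic on $V$.

c) If $K\in D(Y)$ and $K|_V$ is perfect, then there is a morphism
$P\to K\oplus K[1]$ with $P\in\Perf(Y)$ which is an isomorphism over
$V$.
\end{theo}

These results go back to [ThTr]. For a) and b) see [Ne2], Section 2,
and [Rou], Theorem 6.8. Part c) is [Ne2], 2.1.4 and 2.1.5, applied to
$D(V)=D(Y)/\Loc(S)$.

Let $F\in D(Y)$ and $B=\bR\Hom(F,F)$. Recall that the functor
$\bR\Hom(F,-):D(Y)\to D(B)$ is full and faithful on $\thick(F)$,
because it is so on the shifts of $F$. It maps $\thick(F)$ into
$\Perf(B)=\thick(B)$.

\subsection{Injective resolutions}
Let $C^+(Y)$ be the DG category of bounded below complexes of
quasi-coherent sheaves; $\Hom$ denotes its complexes of morphisms. By
a {\it coherent complex} we mean a bounded complex of coherent
sheaves. By an {\it injective complex} we mean an object of $C^+(Y)$
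whose terms are injective in $\Qcoh Y$. As $Y$ is noetherian, such
sheaves are closed under direct sums and are injective as
$\cO_Y$-modules ([Ha], II, \S7). So if $M$ is a coherent complex and
$I$ an injective complex, then $\cHom(M,I)\in C^+(Y)$ has flasque
terms and represents $\bR\cHom(M,I)$.

Let $I$ be an injective complex and $W$ a bounded below complex of
vector spaces. Then $W\otimes_kI$ is an injective complex. If $F$ has
bounded coherent cohomology, the natural map
\begin{equation}\label{sums}
W\otimes_k\Hom(F,I)\longrightarrow\Hom(F,W\otimes_kI)
\end{equation}
is a quasi-isomorphism. Indeed, we may replace $F$ by a coherent
complex, and then the map is bijective.

Over a field injective resolutions can be chosen DG functorially (see
[Sch] for a general statement). In our case there is a formula. Cover
$Y$ by finitely many affine open subsets $j_a:U_a=\Spec R_a\to Y$. For
$N\in\Qcoh Y$ put
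$$J^0N=\bigoplus_aj_{a*}\big(\Hom_k(R_a,N(U_a))^{\sim}\big).$$
This is a $k$-linear functor with injective values, and the maps
$s\mapsto(r\mapsto rs)$ give a natural embedding $N\to J^0N$.
Repeating this with the cokernel we get a resolution $N\to J^\bullet N$
by $k$-linear functors. Passing to total complexes we obtain a DG
functor $J$ from $C^+(Y)$ to injective complexes, with a natural
quasi-isomorphism $N\to JN$.

\subsection{Flat resolutions}
Let $p:Y\to Z$ be a flat morphism. A {\it $p$-flat complex} is a
bounded complex of quasi-coherent sheaves on $Y$ which are flat over
$Z$. When $p$ is the identity we say {\it flat complex}. If $K$ is
$p$-flat and acyclic, then $K\otimes p^*N$ is acyclic for all
$N\in C^+(Z)$.

Let $D_p(Y)\subset D(Y)$ be the thick subcategory of objects of finite
Tor dimension over $Z$. It contains $\Perf(Y)$. Every quasi-coherent
sheaf on $Y$ is a quotient of a flat quasi-coherent sheaf ([EfPo],
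Lemma A.1). By truncating a flat resolution we see that every bounded
complex in $D_p(Y)$ receives a quasi-isomorphism from a $p$-flat
complex. Hence $D_p(Y)$ is equivalent to the homotopy category of
$p$-flat complexes modulo the acyclic ones.

\subsection{Three lemmas}
Let $Z$ be a scheme. Denote by $p,q:Z\times Z\to Z$ the projections
and by $\Delta:Z\to Z\times Z$ the diagonal. The first lemma is
essentially [BoVdB], Lemma 3.4.1; we recall the argument.

\begin{lemma}
$\Perf(Z\times Z)=\thick\{P\boxtimes P'\mid P,P'\in\Perf(Z)\}$.
\end{lemma}

\begin{proof}
Suppose that $\bR\Hom(P\boxtimes P',L)=0$ for all $P,P'$. By Theorem
2.1 it is enough to show that $L=0$. Varying $P'$ we get
$\bR q_*(p^*P^\vee\Lo L)=0$. Taking sections over an affine open
subset $U\subset Z$ we get $\bR\Hom(P,\bR p_*(L|_{Z\times U}))=0$ for
all $P$, so $\bR p_*(L|_{Z\times U})=0$. The projection
$Z\times U\to Z$ is affine, hence $L|_{Z\times U}=0$.
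\end{proof}

\begin{lemma}
Let $U\subset Z$ be an open subset which is smooth over $k$. Then
there is $Q\in\Perf(Z)$ such that $Q|_U=0$ and
$$\Delta_*\cO_Z\in\thick\big(\Perf(Z\times Z)\cup\{\Delta_*Q\}\big).$$
\end{lemma}

\begin{proof}
The sheaf $K=\Delta_*\cO_Z$ is coherent, so it is perfect on the
regular scheme $V=U\times U$. Theorem 2.2c) gives an exact triangle
\begin{equation}\label{tri}
P\to K\oplus K[1]\to C
\end{equation}
with $P$ perfect and $C|_V=0$. Since $C\in D^b(\coh(Z\times Z))$, the
complex $\bR\cHom(C,C)$ has quasi-coherent cohomology. It is acyclic
on $V$. By Theorems 2.2b) and 2.1a) the unit
$\cO_{Z\times Z}\to\bR\cHom(C,C)$ factors through a perfect complex
$L$ with $L|_V=0$. By adjunction the identity of $C$ factors through
$L\Lo C$, so $C$ is a direct summand of $L\Lo C$.

Put $Q=\bL\Delta^*L$. Then $Q|_U=0$ and $L\Lo K\simeq\Delta_*Q$.
Tensoring \eqref{tri} with $L$ shows that $L\Lo C$, and hence $C$,
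lies in $\thick(L\Lo P,\Delta_*Q)$. By \eqref{tri} again,
$K\in\thick(P,L\Lo P,\Delta_*Q)$.
\end{proof}

The last lemma writes the standard isomorphism
$\bR\cHom(P^\vee,-)\simeq P\Lo(-)$ on the level of complexes.

\begin{lemma}
Let $P\in\Perf(Z)$ be a flat complex and $M$ a coherent complex
representing $P^\vee$. Then the DG functors $I\mapsto\cHom(M,I)$ and
$I\mapsto P\otimes I$ from injective complexes to $C^+(Z)$ are
connected by natural quasi-isomorphisms.
\end{lemma}

\begin{proof}
Represent the coevaluation $\cO_Z\to P\Lo P^\vee$ by morphisms of
complexes $\cO_Z\leftarrow R\to P\otimes M$, where $R$ is a flat
complex and the first arrow is a quasi-isomorphism. Together with the
evaluation map they give morphisms of DG functors in $I$
$$\cHom(M,I)\leftarrow R\otimes\cHom(M,I)\to
P\otimes M\otimes\cHom(M,I)\to P\otimes I.$$
The left arrow is a quasi-isomorphism because the cone of $R\to\cO_Z$
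is flat and acyclic. In $D(Z)$ the whole diagram represents the
standard isomorphism $\bR\cHom(P^\vee,I)\to P\Lo I$. So the
composition of the other two arrows is a quasi-isomorphism as well.
\end{proof}

\section{Finite functors}

Fix a scheme $X$. Choose a set of injective complexes with bounded
coherent cohomology which represents all objects of $D^b(\coh X)$, and
let $\cD\subset C^+(X)$ be the full DG subcategory on this set.

The DG functors $\cD\to C^+(X)$ form a DG category with objectwise
shifts and cones. Let $\cF$ be the Verdier quotient of its homotopy
category by the functors with acyclic values. Thus $\cF$ is a
triangulated category in which natural quasi-isomorphisms are
invertible. For coherent complexes $M,N$ on $X$ define
$T_{M,N},H_M\in\cF$ by
$$T_{M,N}(G)=\Hom(M,G)\otimes_kN,\qquad H_M(G)=\cHom(M,G).$$
If $M$ is acyclic, so is $H_M(G)$. Hence $M\mapsto H_M$ is a
triangulated functor $D^b(\coh X)^{\op}\to\cF$. It takes $\cO_X$ to
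the inclusion $\iota:\cD\to C^+(X)$, which is our model of the
identity functor.

\begin{defi}
An object of $\cF$ is {\rm finite} if it belongs to the thick
subcategory generated by all the functors $T_{M,N}$.
\end{defi}

\begin{example}
Let $X=\Spec k[\epsilon]/(\epsilon^2)$. Then $H_k=T_{k,k}$. The
extension $0\to k\to\cO_X\to k\to0$ gives an exact triangle
$T_{k,k}\to\iota\to T_{k,k}$, so $\iota$ is finite.
\end{example}

\begin{prop}
If $k$ is perfect, then $H_M$ is finite for every $M\in D^b(\coh X)$.
In particular $\iota$ is finite.
\end{prop}

We first attach functors to kernels on a closed subscheme, and then
prove the proposition in Subsection 3.2.

\subsection{Kernels on a closed subscheme}
Let $i:Z\to X$ be a closed embedding, and let $p,q,\Delta$ be as in
Subsection 2.5. For $G\in\cD$ let $G_Z$ be the subcomplex of $G$
annihilated by the ideal of $Z$, regarded as a complex on $Z$. The
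functor $(-)_Z$ is right adjoint to the exact functor $i_*$, so $G_Z$
is an injective complex. For a coherent complex $M$ on $Z$ we have
\begin{equation}\label{adj}
i_*\cHom(M,G_Z)=\cHom(i_*M,G).
\end{equation}

Fix a finite affine open covering $\cU=\{U_a\}$ of $Z$. For
$L\in C^+(Z\times Z)$ let $\check q_*L\in C^+(Z)$ be the total complex
of the relative \v{C}ech complex, whose terms are
$$\bigoplus_{a_0<\dots<a_n}
q_*\big(L|_{(U_{a_0}\cap\dots\cap U_{a_n})\times Z}\big).$$
These are direct images under affine morphisms, so the DG functor
$\check q_*$ preserves acyclic complexes. For a $p$-flat complex $K$
on $Z\times Z$ put
$$\Phi_K(G)=i_*\check q_*(K\otimes p^*G_Z),\qquad G\in\cD.$$
This is a DG functor in both $K$ and $G$, and its values are acyclic
if $K$ is acyclic. By Subsection 2.4 we get a triangulated functor
$$D_p(Z\times Z)\to\cF,\qquad K\mapsto\Phi_K.$$

\begin{lemma}
Let $P,P'\in\Perf(Z)$. Represent $P^\vee$ and $P'$ by coherent
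complexes $M$ and $N$. Then $\Delta_*P$ and $P\boxtimes P'$ lie in
$D_p(Z\times Z)$, and in $\cF$ we have

a) $\Phi_{\Delta_*P}\simeq H_{i_*M}$;

b) $\Phi_{P\boxtimes P'}\simeq T_{i_*M,\,i_*N}$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a flat complex. Then the complexes
$\Delta_*P$ and $P\boxtimes N$ are $p$-flat.

a) We have $\Delta_*P\otimes p^*G_Z=\Delta_*(P\otimes G_Z)$, and
$\check q_*$ takes this to the \v{C}ech resolution of $P\otimes G_Z$.
So there is a natural quasi-isomorphism
$i_*(P\otimes G_Z)\to\Phi_{\Delta_*P}(G)$. Now apply Lemma 2.5 and
\eqref{adj}.

b) We have $(P\boxtimes N)\otimes p^*G_Z=(P\otimes G_Z)\boxtimes N$.
Therefore
$$\Phi_{P\boxtimes N}(G)=\check C(\cU,P\otimes G_Z)\otimes_ki_*N,$$
where $\check C(\cU,-)$ is the usual \v{C}ech complex of vector
spaces. It preserves quasi-isomorphisms in $C^+(Z)$, so by Lemma 2.5
we may replace $P\otimes G_Z$ by $\cHom(M,G_Z)$. The latter complex
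has flasque terms. Hence the natural map
$$\Hom(i_*M,G)=\Gamma(Z,\cHom(M,G_Z))\to\check C(\cU,\cHom(M,G_Z))$$
is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Proposition 3.3}
The objects $M$ for which $H_M$ is finite form a thick subcategory
$\cT\subset D^b(\coh X)$. We show that every $M$ lies in $\cT$ by
induction on the dimension $d$ of its support, starting from the
empty support.

First let $M=i_*\cO_Z$, where $Z$ is an integral closed subscheme of
dimension $d$. Since $k$ is perfect, $Z$ has a dense open subset $U$
which is smooth over $k$. Choose $Q$ as in Lemma 2.4. The kernels
$K\in D_p(Z\times Z)$ for which $\Phi_K$ is finite form a thick
subcategory. It contains $\Perf(Z\times Z)$ by Lemmas 2.3 and 3.4b).
It contains $\Delta_*Q$ by Lemma 3.4a) and the induction hypothesis,
because $i_*Q^\vee$ is supported on $Z\setminus U$. So it contains
$\Delta_*\cO_Z$. By Lemma 3.4a) this means that $i_*\cO_Z\in\cT$.

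If $I\subset\cO_Z$ is a nonzero coherent ideal, then the support of
$\cO_Z/I$ has dimension less than $d$. Hence $i_*I\in\cT$ as well.

Every coherent sheaf has a finite filtration whose quotients are
direct images of nonzero coherent ideals on integral closed subschemes
([St], Tag 01YF). These subschemes lie in the support of the sheaf.
Applying this to the cohomology sheaves of an arbitrary $M$ with
support of dimension $d$, we get $M\in\cT$. \qed

\section{The canonical resolution of a scheme}

We recall the terminology of [Lu], Definitions 4.1 and 4.3. Let $B$ be
a DG algebra. A {\it categorical resolution} of $D(B)$ consists of a
smooth DG algebra $A$ and a functor $\theta:D(B)\to D(A)$ which is
full and faithful on $\Perf(B)$ and is given by the derived tensor
product with, or by $\bR\Hom$ from, a DG bimodule. Two resolutions
$(A,\theta)$ and $(A',\theta')$ are {\it equivalent} if there is a DG
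$A^{\op}\otimes_kA'$-module $S$ such that $(-)\Lo_AS$ is an
equivalence and $\theta(-)\Lo_AS\simeq\theta'$. These notions apply to
$D(X)$ through the equivalence $\bR\Hom(P,-):D(X)\to D(B)$, where $P$
is a compact generator and $B=\bR\Hom(P,P)$ ([BoVdB], Section 3.1;
[Ke], Section 4).

\begin{theo}[{[Lu], Theorem 6.3}]
Suppose that the field $k$ is perfect and that $X$ is a separated
$k$-scheme of finite type.

a) The category $D^b(\coh X)$ has a classical generator. For every
classical generator $E$ the DG algebra $A=\bR\Hom(E,E)$ is smooth, and
$$\bR\Hom(E,-):D(X)\to D(A)$$
is a categorical resolution.

b) If $E'$ is another classical generator and $A'=\bR\Hom(E',E')$,
then $A$ and $A'$ are derived equivalent and the two resolutions are
equivalent.
\end{theo}

\begin{proof}
We represent classical generators by objects of $\cD$, so that
$A=\Hom(E,E)$ and $A'=\Hom(E',E')$.

Part b) is formal, and we argue essentially as in [Lu]. For an
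h-injective complex $I$ and $F\in D^b(\coh X)$ consider the
composition map
$$\Hom(E,I)\Lo_A\Hom(F,E)\to\Hom(F,I).$$
It is a quasi-isomorphism for $F=E$, hence for all $F\in\thick(E)$.
Take $F=E'$ and put $S=\Hom(E',E)$. We get an isomorphism
$$\bR\Hom(E,-)\Lo_AS\simeq\bR\Hom(E',-)$$
of functors $D(X)\to D(A')$. For $I=E'$ the same map is a
quasi-isomorphism of bimodules $S'\Lo_AS\to A'$, where
$S'=\Hom(E,E')$. By symmetry $S\Lo_{A'}S'\simeq A$. So $(-)\Lo_AS$ is
an equivalence.

We deduce part a) from Proposition 3.3 in three steps.

\medskip
\noindent{\it Existence of a generator.}
There are finitely many coherent complexes $M_a,N_a$ such that
\begin{equation}\label{fin}
\iota\in\thick(T_{M_1,N_1},\dots,T_{M_r,N_r}).
\end{equation}
We claim that $N=\bigoplus_aN_a$ is a classical generator. (This is a
form of the known fact that a smooth DG category has a generator; cf.
[ELS], Remark 2.6.) Let $G\in\cD$. Evaluation at $G$ is a triangulated
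functor $\cF\to D(X)$, so
$$G\in\thick(W_1\otimes_kN_1,\dots,W_r\otimes_kN_r),\qquad
W_a=\Hom(M_a,G).$$
The complexes $W_a$ are bounded below. Put $F=N\oplus G$ and
$C=\bR\Hom(F,F)$, and consider $\Psi=\bR\Hom(F,-):D(X)\to D(C)$. By
\eqref{sums} we have $\Psi(W_a\otimes_kN_a)\simeq W_a\otimes_k\Psi(N_a)$,
which is a direct sum of shifts of $\Psi(N_a)$. Hence
$\Psi(G)\in\Loc(\Psi(N))$. Both $\Psi(G)$ and $\Psi(N)$ are compact,
being direct summands of $C$. By Theorem 2.1a) we get
$\Psi(G)\in\thick(\Psi(N))$. Since $\Psi$ is full and faithful on
$\thick(F)$, it follows that $G\in\thick(N)$.

\medskip
\noindent{\it Smoothness.}
Let $E\in\cD$ be any classical generator. For a DG functor
$\Phi:\cD\to C^+(X)$ put
$$\beta(\Phi)=\Hom(E,J\Phi(E)),$$
with $J$ as in Subsection 2.3. This is a DG bimodule: $A$ acts on the
right by composition, and on the left through the DG functor $J\Phi$.
The construction is DG functorial in $\Phi$ and takes functors with
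acyclic values to acyclic bimodules. So it defines a triangulated
functor
$$\beta:\cF\to D(A^{\op}\otimes_kA).$$
If $\Phi(E)$ is already an injective complex, then
$\Hom(E,\Phi(E))\to\beta(\Phi)$ is a quasi-isomorphism of bimodules.
Apply this to $\iota$ and to $\Hom(M_a,-)\otimes_kJN_a\simeq
T_{M_a,N_a}$. Using \eqref{sums} we find
$$\beta(\iota)\simeq A,\qquad
\beta(T_{M_a,N_a})\simeq\Hom(M_a,E)\otimes_k\Hom(E,JN_a).$$
Since $M_a,N_a\in\thick(E)$, the left DG $A$-module $\Hom(M_a,E)$ and
the right DG $A$-module $\Hom(E,JN_a)$ are perfect. Hence their tensor
product over $k$ is a perfect bimodule. Now \eqref{fin} gives
$A\in\Perf(A^{\op}\otimes_kA)$.

\medskip
\noindent{\it The resolution.}
The functor $\bR\Hom(E,-)$ is full and faithful on
$\thick(E)=D^b(\coh X)$, which contains $\Perf(X)$. Under the
equivalence $\bR\Hom(P,-):D(X)\to D(B)$ it becomes $\bR\Hom$ from the
DG $A^{\op}\otimes_kB$-module $\bR\Hom(P,E)$. So it is a categorical
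resolution.
\end{proof}

\subsection{Remarks on the proof of Theorem 4.1}
1) We used that $k$ is perfect only once, in Subsection 3.2, to know
that integral closed subschemes of $X$ are generically smooth.

2) Rouquier's theorem that $D^b(\coh X)$ has a strong generator
([Rou], Section 7.4) was not used, and the argument reproves it. In
the notation of [BoVdB], \eqref{fin} says that
$\iota\in\langle\bigoplus_aT_{M_a,N_a}\rangle_n$ for some $n$. Then
$\Psi(G)\in\langle\overline{\Psi(N)}\rangle_n$. The compact objects of
this subcategory lie in $\langle\Psi(N)\rangle_n$ ([BoVdB],
Proposition 2.2.4). Hence $D^b(\coh X)=\langle N\rangle_n$.

3) The method of [Lu] also describes $\Perf(A^{\op}\otimes_kA)$ as
$D^b(\coh(X\times X))$ and shows that $A$ is derived equivalent to
$A^{\op}$. These two statements involve duality. They are not part of
Theorem 4.1 and are not reproved here.

\begin{thebibliography}{BoVdB}

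\bibitem[BoVdB]{BoVdB} A.~Bondal, M.~Van den Bergh, Generators and
representability of functors in commutative and noncommutative
geometry, Mosc. Math. J. 3 (2003), 1--36.

\bibitem[EfPo]{EfPo} A.~Efimov, L.~Positselski, Coherent analogues of
matrix factorizations and relative singularity categories, Algebra
Number Theory 9 (2015); arXiv:1102.0261.

\bibitem[ELS]{ELS} A.~Elagin, V.~Lunts, O.~Schn\"urer, Smoothness of
derived categories of algebras, Mosc. Math. J. 20 (2020);
arXiv:1810.07626.

\bibitem[Ga]{Ga} D.~Gaitsgory, Ind-coherent sheaves, Mosc. Math. J. 13
(2013); arXiv:1105.4857.

\bibitem[Ha]{Ha} R.~Hartshorne, Residues and duality, Lecture Notes in
Math. 20, Springer, 1966.

\bibitem[IyTa]{IyTa} S.~Iyengar, R.~Takahashi, Annihilation of
cohomology and strong generation of module categories, Int. Math. Res.
Not. (2016); arXiv:1404.1476.

\bibitem[Ke]{Ke} B.~Keller, Deriving DG categories, Ann. Sci. \'Ecole
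Norm. Sup. 27 (1994), 63--102.

\bibitem[LaPe]{LaPe} P.~Lank, F.~Peng, Remarks on diagonal dimension
for algebraic stacks, arXiv:2605.13416.

\bibitem[Lu]{Lu} V.~Lunts, Categorical resolution of singularities,
J. Algebra 323 (2010); arXiv:0905.4566.

\bibitem[LuSch]{LuSch} V.~Lunts, O.~Schn\"urer, New enhancements of
derived categories of coherent sheaves and applications, J. Algebra
446 (2016); arXiv:1406.7559.

\bibitem[Ne1]{Ne1} A.~Neeman, The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup.
25 (1992), 547--566.

\bibitem[Ne2]{Ne2} A.~Neeman, The Grothendieck duality theorem via
Bousfield's techniques and Brown representability, J. Amer. Math. Soc.
9 (1996), 205--236.

\bibitem[Pr]{Pr} A.~Preygel, Thom--Sebastiani and duality for matrix
factorizations, arXiv:1101.5834.

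\bibitem[Rou]{Rou} R.~Rouquier, Dimensions of triangulated categories,
J. K-Theory 1 (2008), 193--256.

\bibitem[Sch]{Sch} O.~Schn\"urer, Six operations on dg enhancements of
derived categories of sheaves, Selecta Math. 24 (2018);
arXiv:1507.08697.

\bibitem[St]{St} The Stacks Project Authors, The Stacks Project,
\texttt{stacks.math.columbia.edu}.

\bibitem[ThTr]{ThTr} R.~Thomason, T.~Trobaugh, Higher algebraic
$K$-theory of schemes and of derived categories, The Grothendieck
Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
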